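# Calibrated learning of mediated CPT equilibria in a number of rounds linear in the number of players

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phade and Anantharam proved that calibrated learning by players with cumulative prospect theory (CPT) preferences converges to the set of mediated CPT correlated equilibria. The bounds that known calibration and approachability results give for realized play are exponential in the number of players. We construct a calibrated forecaster under which, in an $n$-player game with $m$ actions per player, realized play is $\varepsilon$-close in total variation to every player's equilibrium set after $n\,m^{O(1/\varepsilon)}$ rounds. The bound holds for all continuous preferences and is optimal in that class for $n\ge m\ge\varepsilon^{-3}$. The factor $n$ is necessary even for a two-action CPT player. A second rule, polynomial in $1/\varepsilon$ for fixed $m$, yields recommendations that are exact best responses with probability $1-\varepsilon$.

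## 1. Introduction

### Setting

Fix one player of a finite game. Let $A$ be her action set, and let $S$ be the set of her opponents' action profiles, called *states*. Put $m=|A|\ge2$ and $d=|S|\ge2$. With $n$ players and $m$ actions each, $d=m^{n-1}$.

Let $C_a\subseteq\Delta(S)$ be the set of beliefs to which $a$ is a best response. We assume only that **the sets $C_a$ are closed and cover $\Delta(S)$**. This holds whenever the values of actions are continuous in the belief, and hence for every CPT player. Conversely, every such cover comes from continuous values, namely $-\min\{1,\operatorname{dist}(q,C_a)\}$.

A *best reaction map* is any $\beta:\Delta(S)\to A$ with $q\in C_{\beta(q)}$ for all $q$. Define
$$D=\operatorname{co}\{e_a\otimes q:\ a\in A,\ q\in C_a\}\subseteq\Delta(A\times S).$$
Write $D_i$ for player $i$'s set. By [1, Section 3], the set of mediated CPT correlated equilibria is $D(\Gamma)=\bigcap_iD_i$.

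In round $t$ the player chooses $a_t$ and then observes $s_t$. The opponents may be adaptive and correlated, but given the past, $s_t$ is independent of her current randomization. The empirical distribution of play is
$$\xi^T=\frac1T\sum_{t\le T}e_{a_t}\otimes e_{s_t}.$$
As in [1], assessments $q_t\in\Delta(S)$ are *calibrated* if
$$\frac1T\sum_q\Big\|\sum_{t\le T:\,q_t=q}(e_{s_t}-q)\Big\|_1\longrightarrow0. \tag{1}$$

For a nonnegative array $M$ on $A\times S$ with total mass $|M|$, define
$$\rho(M)=\min_{\nu\in D}\tfrac12\big\|M-|M|\nu\big\|_1,\qquad
\delta(M)=\min\{|M-Z|:\ Z\le M,\ Z\in\operatorname{cone}D\}.$$
For a distribution, $\rho$ is the total variation distance to $D$, and $\delta$ is the mass that must be discarded to leave a multiple of a point of $D$. Both functions are positively homogeneous and subadditive, and $\rho(M)\le\delta(M)\le|M|$.

The quantity $\delta$ has a direct meaning. Suppose $\delta(\mu)\le\varepsilon$ for every player. For each player write $\mu$ as $\sum_j\lambda_je_{a_j}\otimes q_j$, with $q_j\in C_{a_j}$, plus a nonnegative remainder of mass at most $\varepsilon$. As in [1], a mediator draws a profile from $\mu$. Separately for each player, it selects a term with probability proportional to that term's mass at the profile, and tells her the term and her action. On hearing $j$, her posterior is $q_j$. So the outcome is exactly $\mu$, and each player's recommendation is an exact best response with probability at least $1-\varepsilon$.

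### Previous results

Extending Foster and Vohra [2], Phade and Anantharam [1] proved that best reactions to calibrated assessments give $\xi^T\to D(\Gamma)$. They deduced that suitable randomized schemes converge almost surely. They give no rate. Other work supplies the following bounds.

* **Calibration.** Under best reactions, $\rho(\xi^T)$ is at most the expression in (1). Peng [3] and Fishelson, Golowich, Mohri and Schneider [4] reach calibration error $\varepsilon$ in $d^{\tilde O(1/\varepsilon^2)}$ rounds. Fishelson and Mohri [5] improve this to $d^{O(1/\varepsilon)}$ with harmonic weights.
* **Approachability.** Blackwell's theorem [6], or its response-based form [7], brings $\xi^T$ within expected Euclidean distance $O(T^{-1/2})$ of $D$. This gives $\mathbb E\rho(\xi^T)\le\varepsilon$ in $O(md/\varepsilon^2)$ rounds.

Both bounds are exponential in $n$. The swap-regret bounds for expected utility [8] do not depend on $d$, but they rely on linearity in the belief.

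Fishelson and Mohri also give sharper approachability bounds for averages of *mixed* actions. Those averages can stay at constant total variation distance from realized play for order $d$ rounds. Proposition 7 shows that realized play under their rule can remain far from $D$ for that long.

### New results

Below, $c,c_0,c_1,c_2$ are absolute constants.

**Theorem 1.** Let $\Lambda=\lceil\ln d\rceil$. There is a randomized assessment scheme, depending only on $S$, with the following properties against any opponents.

(a) It is almost surely calibrated.

(b) If the player uses any best reaction map, then for every $T\ge2\Lambda$, with probability at least $1-T^{-2}$,
$$\rho(\xi^T)\le\frac{c\ln m}{\ln(T/\Lambda)}.$$

Suppose all $n$ players use the scheme and each has at most $m$ actions. For each $T\ge n\,m^{O(1/\varepsilon)}$, with probability at least $1-n/T^2$, the distribution $\xi^T$ is within $\varepsilon$ of every $D_i$. The constants do not depend on the payoffs, value functions or weighting functions. Borel–Cantelli and compactness recover the almost sure convergence to $D(\Gamma)$ in [1].

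**Theorem 2.** In each case below there is a game with the following property. For every strategy of one designated player and every $T$ in the stated range, some deterministic opponents force the stated bound.

(a) There are $n\ge m$ players with $m$ actions each, and $m^{-1/3}\le\varepsilon\le1/40$. For $T\le n\,m^{1/(240\varepsilon)}$, we have $\mathbb E\rho(\xi^T)\ge2\varepsilon$.

(b) There are $n\ge m\ge40$ players with $m$ actions each. For $T\le\lfloor n/4\rfloor\,2^{\lfloor\sqrt{m/40}\rfloor}$, we have $\mathbb E\delta(\xi^T)\ge1/2$.

(c) There are $n$ players with two actions each, and the designated player has CPT preferences with weighting function $2p-p^2$. For $T\le n-2$, we have $\mathbb E\rho(\xi^T)\ge1/24$.

Thus, in the range of (a), the optimal number of rounds is $n\,m^{\Theta(1/\varepsilon)}$, and requiring calibration costs nothing in this order.

**Theorem 3.** The following guarantees hold against any opponents.

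(a) For each integer $\ell\ge2$, some strategy gives $\delta(\mathbb E\xi^T)\le2/\ell$ for all $T\ge(\mathrm e\ell)^m$, whatever the value of $d$.

(b) For $\varepsilon,\alpha\in(0,1)$ and $T\ge(c/\varepsilon)^{m+7}\ln(d/\alpha)$, some strategy gives $\delta(\xi^T)\le\varepsilon$ with probability at least $1-\alpha$.

By Theorem 2(b), the dependence on $m$ in Theorem 3(b) cannot be polynomial, even at constant accuracy.

**Scope.** As is usual for approximate equilibria, the rates concern each player's constraints, not the distance to their intersection. For a fixed game and $\varepsilon\to0$, Blackwell's bound on $\rho$ is better than ours. Theorems 2(a) and 2(b) use general continuous preferences, and we leave open whether CPT permits a better dependence on $m$ and $\varepsilon$.

The harmonic weights and their Hilbert-transform analysis come from [5]. The new step in Theorem 1 is to assess a small random sample of past play, a device reminiscent of Young's adaptive play [9]. Concentration of measure then reduces control of realized play to a small family of tests.

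## 2. Three lemmas

For a finite family $\mathcal G$ of functions $S\to[0,1]$, write $\|z\|_{\mathcal G}=\max_{g\in\mathcal G}|\langle g,z\rangle|$. For $X\in S^k$, let $\hat X$ be its empirical distribution. For a nonempty permutation-invariant set $\mathcal B\subseteq S^k$, put
$$\phi_{\mathcal B}(y)=\frac1k\,\mathbb E_{X\sim y^{\otimes k}}\operatorname{ham}(X,\mathcal B),$$
where $\operatorname{ham}$ is Hamming distance.

**Lemma 4.** (i) If $y^{\otimes k}(\mathcal B)=p>0$, then $\phi_{\mathcal B}(y)\le\sqrt{\ln(1/p)/(2k)}$.

(ii) Given at most $m$ such sets, there is a family $\mathcal G$ containing the constant $1$, with $|\mathcal G|\le md^k$, such that for each of the sets and all $y,y'\in\Delta(S)$,
$$|\phi_{\mathcal B}(y)-\phi_{\mathcal B}(y')|\le\|y-y'\|_{\mathcal G}.$$

*Proof.* Changing one coordinate changes $F(X)=\operatorname{ham}(X,\mathcal B)$ by at most $1$. McDiarmid's inequality [10] gives $\Pr(F\le\mathbb EF-u)\le\exp(-2u^2/k)$. Taking $u=\mathbb EF$ proves (i).

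For (ii), let $\mathcal G$ consist of $1$ and, for each $\mathcal B$ and each $(X_2,\dots,X_k)$, the function
$$s\mapsto F(s,X_2,\dots,X_k)-\min_{s'}F(s',X_2,\dots,X_k).$$
There are at most $md^{k-1}+1\le md^k$ functions. Change the laws of the coordinates from $y$ to $y'$ one at a time. By the symmetry of $F$, each of the $k$ changes moves $\mathbb EF$ by at most $\|y-y'\|_{\mathcal G}$. ∎

Now consider a block of $B$ rounds. In each round the player makes a fresh draw $\omega_t$ from a distribution $x$ on a finite set $\Omega$, with $x$ fixed at the start of the block. Put
$$P_\omega=\frac1B\sum_{t:\,\omega_t=\omega}e_{s_t},\qquad y=\sum_\omega P_\omega.$$
Given $\mathcal G$ and $\eta>0$, call the block *good* if $\|P_\omega-x(\omega)y\|_{\mathcal G}\le\eta$ for all $\omega$.

**Lemma 5.** A block is good except with probability at most $2|\Omega||\mathcal G|\exp(-2B\eta^2)$. If it is good, $1\in\mathcal G$ and $x(\omega)>\eta$, then
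$$\big||P_\omega|-x(\omega)\big|\le\eta,\qquad
\Big\|\frac{P_\omega}{|P_\omega|}-y\Big\|_{\mathcal G}\le\frac{2\eta}{x(\omega)}.$$

*Proof.* Given the past and $s_t$, the variable $(\mathbf 1[\omega_t=\omega]-x(\omega))g(s_t)$ has mean zero and lies in an interval of length at most $1$. The Azuma–Hoeffding inequality and a union bound give the probability estimate. The test $g=1$ gives the first inequality. The second follows from
$$x(\omega)\Big(\frac{P_\omega}{|P_\omega|}-y\Big)
=\big(P_\omega-x(\omega)y\big)+\big(x(\omega)-|P_\omega|\big)\frac{P_\omega}{|P_\omega|}.\qquad∎$$

Fix $J\ge2$ and let $H=\sum_{j=1}^J1/j$. For a sequence $(f_b)$ indexed by the integers $b\le J$, define its harmonic past average
$$f_b^-=\frac1H\sum_{j=1}^J\frac{f_{b-j}}j.$$
The next lemma is the form of the argument of [5] that we need.

**Lemma 6.** Let $r_b\in\Delta(\Omega)$, where $|\Omega|=N\ge2$. Let $y_{b,\omega}$ be probability vectors on a common finite set of any size. For every $J'\le J$,
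$$\sum_\omega\Big\|\sum_{b=1}^{J'}\big(r_b^-(\omega)\,y_{b,\omega}-r_b(\omega)\,y^-_{b,\omega}\big)\Big\|_1\le\frac{25J\ln N}{\ln J}.$$

*Proof.* Expand both past averages. For lag $j$, at most $j$ values of $b\ge1$ have $b-j\le0$. So the terms with a nonpositive index have total mass at most $2J/H$. For each $\omega$, the remaining terms sum to
$$\frac1H\sum_{b=1}^{J'}(\mathcal Hf_\omega)(b)\,y_{b,\omega},$$
where
$$f_\omega(b)=r_b(\omega)\mathbf 1[1\le b\le J'],\qquad
(\mathcal Hf)(b)=\sum_{b'\ne b}\frac{f(b')}{b-b'}.$$

For $1<p\le2$ with conjugate exponent $p'$, the norm of $\mathcal H$ on $\ell^p(\mathbb Z)$ is $\pi\cot(\pi/(2p'))\le2p'$ [11]. Also $\sum_\omega\|f_\omega\|_p^p\le J$. Hölder's inequality over the at most $NJ$ pairs $(\omega,b)$ gives
$$\sum_\omega\sum_{b=1}^{J'}|(\mathcal Hf_\omega)(b)|\le(NJ)^{1/p'}\cdot2p'J^{1/p}=2p'N^{1/p'}J.$$
Take $p'=2+\ln N$. The total is at most $(2+4\mathrm e+2\mathrm e\ln N)J/H\le25J\ln N/\ln J$. ∎

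## 3. Proof of Theorem 1

### The scheme

Play in epochs $u=1,2,\dots$. Epoch $u$ has $J=2^u$ blocks of $B=2^u\Lambda$ rounds, and uses sample size $k=u^2$. Let $y_b$ be the empirical distribution of states in block $b$ of the current epoch. For $b\le0$, let $y_b$ be a fixed point mass.

In each round of block $b$, using fresh randomness:

1. Draw $j\in\{1,\dots,J\}$ with probability $1/(Hj)$.
2. Draw $X\sim(y^-_{b-j})^{\otimes k}$.
3. Assess $\hat X$.

For $X\sim(y_b^-)^{\otimes k}$, let $\sigma_b$ be the law of $\hat X$, and let $r_b$ be the law of $\beta(\hat X)$. In block $b$, assessments are drawn from $\sigma_b^-$ and actions from $r_b^-$. Throughout the analysis, $\eta=2^{-u/4}$.

### The rate

Let $\mathcal B_a=\{X\in S^k:\beta(\hat X)=a\}$. Actions with empty $\mathcal B_a$ have $r_b(a)=0$ and are not played in this epoch. For the others put $\phi_a=\phi_{\mathcal B_a}$, and take $\mathcal G$ from Lemma 4.

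For any $y\in\Delta(S)$, draw $X\sim y^{\otimes k}$ and let $X'$ be a nearest point of $\mathcal B_a$. Then $\mathbb E\hat X=y$ and $\mathbb E\hat X'\in\operatorname{co}C_a$. Hence
$$\rho(e_a\otimes y)\le\phi_a(y). \tag{2}$$

Apply Lemma 5 with $\Omega=A$. If $c_0$ is large enough and $u\ge c_0\ln m$, all blocks of epoch $u$ are good except with probability at most
$$2^{u+1}m^2d^{u^2}\exp(-2\cdot2^{u/2}\Lambda)\le d^{-2^{u/2}}. \tag{3}$$
Assume they are all good. Let $P_b$ be the empirical distribution of play in block $b$, with rows $P_{b,a}$. Define
$$y_{b,a}=\begin{cases}P_{b,a}/|P_{b,a}|&\text{if }b\ge1\text{ and }r_b^-(a)\ge\sqrt\eta,\\ y_b&\text{otherwise.}\end{cases}$$
Lemma 5 gives $\|y_{b,a}-y_b\|_{\mathcal G}\le2\sqrt\eta$. Averaging gives
$$\|y^-_{b,a}-y^-_b\|_{\mathcal G}\le2\sqrt\eta. \tag{4}$$
For $b\ge1$ we also have
$$\|P_{b,a}-r_b^-(a)y_{b,a}\|_1\le3\sqrt\eta. \tag{5}$$
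Indeed, the left side is at most $\eta$ in the first case of the definition, and at most $2r_b^-(a)+\eta$ in the second.

By (2), (4), both parts of Lemma 4, and Jensen's inequality,
$$\begin{aligned}
\rho\Big(\sum_ar_b(a)\,e_a\otimes y^-_{b,a}\Big)
&\le2\sqrt\eta+\sum_{a:\,r_b(a)>0}r_b(a)\sqrt{\frac{\ln(1/r_b(a))}{2k}}\\
&\le2\sqrt\eta+\sqrt{\frac{\ln m}{2k}}.
\end{aligned} \tag{6}$$

Consider $\sum_{b=1}^{J'}P_b$. Use (5) to replace each $P_{b,a}$ by $r_b^-(a)y_{b,a}$. Then use Lemma 6, with $\Omega=A$, to replace the resulting sum by the sum of the arrays in (6). Both replacements preserve total mass. We obtain
$$\rho\Big(\sum_{b=1}^{J'}P_b\Big)\le J\Big(\tfrac32m\sqrt\eta+\frac{25\ln m}{2\ln J}+2\sqrt\eta+\sqrt{\frac{\ln m}{2k}}\Big).$$
An unfinished block has at most $B$ rounds. So for $u\ge c_0\ln m$, the count array $M$ of any initial segment of the epoch satisfies
$$\rho(M)\le c_1\,4^u\Lambda\,\frac{\ln m}u. \tag{7}$$

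Let round $T$ lie in epoch $U$. Then $T\le2\cdot4^U\Lambda$, so $\ln(T/\Lambda)\le3U$. If $U<2c_0\ln m$, the claim is trivial for $c\ge6c_0$.

Otherwise, note that $T\ge4^{U-1}\Lambda$, while the epochs $u<U/2$ contain at most $2\cdot2^U\Lambda$ rounds. Summing (7) over $U/2\le u\le U$ gives $\rho(\xi^T)=O(\ln m/U)$. By (3), the failure probability is at most $2d^{-2^{U/4}}$. For large enough $c_0$ this is at most $(2\cdot4^Ud)^{-2}\le T^{-2}$. This proves (b).

### Calibration

Here $d$ is fixed and $u\to\infty$. The set $Q$ of possible assessments in epoch $u$ has size at most $(k+1)^d$. For an array $M$ on $Q\times S$, put
$$\operatorname{cal}(M)=\sum_q\Big\|\sum_sM(q,s)(e_s-q)\Big\|_1.$$
This is a seminorm bounded by $2\|M\|_1$.

Apply Lemma 5 with $\Omega=Q$, using the indicators of states as tests. The failure probabilities are summable over all blocks of all epochs. Almost surely, in every sufficiently late epoch, the joint empirical distribution of assessment and state in each block $b$ is within $\ell^1$ distance $d|Q|\eta=o(1)$ of $\sigma_b^-\otimes y_b$.

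Next apply Lemma 6 with $\Omega=S$, with $y_b$ in the role of $r_b$ and $\sigma_b$ in the role of $y_{b,\omega}$. It gives
$$\Big\|\sum_{b=1}^{J'}\big(\sigma_b^-\otimes y_b-\sigma_b\otimes y_b^-\big)\Big\|_1\le\frac{25J\ln d}{\ln J}=o(J).$$
Finally,
$$\operatorname{cal}(\sigma_b\otimes y_b^-)=\mathbb E\|\hat X-y_b^-\|_1\le\sqrt{d/k}=o(1).$$
Thus the initial segments of epoch $u$ have calibration error $o(4^u)$, uniformly. Summing over epochs proves (1). ∎

### Why the sampling step is needed

Number rounds from $0$. The forecaster of [5] stores the distributions $p_t\propto\sum_{j\le t}e_{s_j}/(2(t-j)+1)$. In round $t\ge1$ it uses $p_j$, for $j<t$, with probability proportional to $1/(2(t-j)-1)$.

**Proposition 7.** For each $d$ there are a three-action closed cover, a best reaction map and a fixed state sequence for which this forecaster gives $\mathbb E\rho(\xi^T)\ge\frac14-O(1/\ln T)$ for all $2\le T\le d$.

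*Proof.* Take $S=\{0,\dots,d-1\}$ and $s_t=t$. Let $C_0=\{p_t:t\text{ even}\}$, $C_1=\{p_t:t\text{ odd}\}$ and $C_2=\Delta(S)$. Set $\beta(p_t)=t\bmod2$, and $\beta=2$ elsewhere. Consider the seminorm
$$\operatorname{osc}(M)=\sum_{a\in\{0,1\}}\ \sum_{\sqrt T\le s\le T-2}|M(a,s+1)-M(a,s)|\le2\|M\|_1.$$
The entries of $p_t$ increase up to position $t$ and vanish afterwards. For $t\ge\sqrt T$, their maximum is $O(1/\ln T)$. Hence $\operatorname{osc}=O(1/\ln T)$ on $D$.

The actions in rounds $t\ge\sqrt T$ are independent, and each takes the values $0$ and $1$ with probability $\frac12+O(1/\ln T)$. So $\mathbb E\operatorname{osc}(\xi^T)\ge1-O(1/\ln T)$, and the claim follows. ∎

## 4. Proof of Theorem 2

We describe randomized opponents. Fixing their random choices by averaging gives deterministic ones.

### Parts (a) and (b)

Tree-structured adversaries are familiar from swap-regret lower bounds [12, 13]. In ours, the best response to a belief is dictated by later states, after the player has acted on a substantial part of that belief.

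Fix integers $R\ge2$ and $h,L\ge1$ with $m\ge20Rh^2$. Take an ordered tree of height $h+1$. Nodes of depth less than $h$ have $R$ children, and nodes of depth $h$ have $L$ children. Identify the leaves, in order, with the rounds $1,\dots,T_0$, where $T_0=R^hL$.

**Splits.** A *split* is a pair $(I,I')$ of sets of rounds of one of two forms.

* At an internal node, divide the children into a nonempty initial part and a nonempty final part. Let $I$ and $I'$ be the leaves below the two parts.
* At a leaf $t$, let $I=I'=\{t\}$.

Splits at depth $h$ are *fine*, and a *label* for such a split is an element of $A^I$. All other splits are *coloured*, and their labels are elements of $A$. Each round lies in $I$ for at most $(R-1)h+1\le Rh$ coloured splits. The same bound holds for $I'$.

**States.** A state $s$ consists of a round $t(s)$, a label for each coloured split with $t(s)\in I'$, and an action for each earlier sibling of $t(s)$. It therefore reports a label for every split, fine or coloured, with $t(s)\in I'$. The number of states is at most
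$$R^hL\,m^{Rh+L-1}\le m^{2Rh+2L}.$$
Any larger number can be reached by adding duplicate states that are never played.

**Best responses.** Put $\gamma=1/(2h+3)$. For $q\in\Delta(S)$, write $q(I)=q\{s:t(s)\in I\}$. Call a split *heavy* if $q(I)\ge\gamma$ and $q(I')\ge\gamma$.

Every $q$ has a heavy split. To see this, start at the root. At a node with no heavy split, move to the first child at which the cumulative mass of the children reaches $\gamma$. The children before it and the children after it each have total mass below $\gamma$, so the move loses less than $2\gamma$. Either we meet a heavy split, or we reach a leaf of mass at least $1-2(h+1)\gamma=\gamma$, whose split is heavy.

Declare $q\in C_a$ if there are a heavy split and a label $\lambda$, reported for that split with maximal $q$-mass, such that one of the following holds:

* the split is coloured and $\lambda=a$;
* the split is fine and $q\{s:t(s)\in I,\ \lambda_{t(s)}\ne a\}\ge\gamma/2$.

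Each $C_a$ is a finite union of polytopes. These sets cover $\Delta(S)$, since for a heavy fine split at least one of any two distinct actions satisfies the last inequality.

**The opponents.** They draw independent uniform true labels for the coloured splits. The true label of a fine split is the player's actual sequence $(a_t)_{t\in I}$. In round $t$ they play the state with round $t$ whose reports are all true. This requires only her past actions. Let play continue to round $T_0$.

Call $t$ *lucky* if $a_t$ is the true label of some coloured split with $t\in I$. No such label is used in $s_1,\dots,s_{t-1}$. Hence
$$\Pr(t\text{ is lucky})\le Rh/m\le1/(20h).$$
Let $\mathcal W$ be the complement in $A\times S$ of $\{(a_t,s_t):t\text{ is not lucky}\}$. The states played are distinct, so
$$\mathbb E\,\xi^T(\mathcal W)\le\frac1{20h}\qquad(T\le T_0). \tag{8}$$

We claim that
$$\nu(\mathcal W)\ge\frac\gamma2\ge\frac1{10h}\qquad(\nu\in D). \tag{9}$$
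It suffices to treat $\nu=e_a\otimes q$, where a split and a label $\lambda$ witness $q\in C_a$. There are three cases.

1. The label $\lambda$ is false. Then the true label accounts for at most half of $q(I')$. So $q$ puts mass at least $\gamma/2$ on states that are never played.
2. The label is true and the split is coloured. Every pair $(a,s)$ with $t(s)\in I$ is either never played or played in a lucky round.
3. The label is true and the split is fine. Every pair $(a,s)$ with $t(s)\in I$ and $\lambda_{t(s)}\ne a$ is never played.

This proves (9). Together, (8) and (9) give $\mathbb E\rho(\xi^T)\ge1/(20h)$. Also, if $Z\le\xi^T$ lies in $\operatorname{cone}D$, then $|Z|\le10h\,\xi^T(\mathcal W)$. Hence $\mathbb E\delta(\xi^T)\ge1/2$.

**Parameters.** Take $L=\lfloor n/4\rfloor$. Then $2Rh+2L\le m/10+n/2\le n-1$, so the states fit into $A^{n-1}$.

For (a), take $h=\lfloor1/(40\varepsilon)\rfloor\ge1/(80\varepsilon)$ and $R=\lfloor m/(20h^2)\rfloor\ge5m^{1/3}$. Since $L\ge n/5$, we get $T_0\ge n\,m^{1/(240\varepsilon)}$. Moreover $1/(20h)\ge2\varepsilon$.

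For (b), take $R=2$ and $h=\lfloor\sqrt{m/40}\rfloor$. ∎

### Part (c)

Let $A=\{-1,1\}$ and $S=\{1,\dots,2^{n-1}\}$. Give the player payoff $3s+a(-1)^s$, reference point $0$, the identity value function, and weighting function $w(p)=2p-p^2$.

Under both actions the payoff is positive and increasing in $s$. So both actions use the decision weights
$$\tilde q(s)=w(q\{s'\ge s\})-w(q\{s'>s\}).$$
It follows that $q\in C_a$ exactly when $\tilde q\{s:(-1)^s\ne a\}\le1/2$.

The opponents use the binary-search attack on thresholds (compare [14]). They start with the integer interval $[1,2^T-1]$. In each round they take its midpoint $j$ and draw $s_t$ uniformly from $\{2j-1,2j\}$. Call the round an *error* if $a_t\ne(-1)^{s_t}$. After an error they keep the part of the interval below $j$, and otherwise the part above $j$. Each round is an error with probability $1/2$, and every state from an error round exceeds every state from a non-error round.

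Fix $a$ and $q\in C_a$. Let $W_a$ be the set of states from error rounds with action $a$. Let $O_a$ be the set of states never paired with $a$. Put $p=q(W_a)$ and $z=q(O_a)$.

List the states in decreasing order, and assign them consecutive intervals of lengths $q(s)$. The intervals of $W_a$ have total length $p$ and lie in $[0,p+z]$. Since $w'$ is decreasing,
$$\tfrac12\ge\tilde q(W_a)\ge w(p+z)-w(z)\ge w(p)-2z.$$
If $p\ge1/3$, concavity gives $w(p)\ge\frac13+\frac23p$, and hence $p\le\frac14+3z$. In all cases, $p\le\frac13+3z$.

Let $\mathcal W$ be the set of pairs played in error rounds, and let $\mathcal O$ be the set of pairs never played. By convexity, $\nu(\mathcal W)\le\frac13+3\nu(\mathcal O)$ for all $\nu\in D$. Since $\xi^T(\mathcal O)=0$, this gives
$$\xi^T(\mathcal W)\le\tfrac13+4\rho(\xi^T).$$
The left side has expectation $1/2$, so $\mathbb E\rho(\xi^T)\ge1/24$. ∎

## 5. Proof of Theorem 3

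For $z\in\mathbb R_+^S$, put $\delta_a(z)=\delta(e_a\otimes z)$. Then $\delta(M)=\sum_a\delta_a(M_a)$, where $M_a$ is row $a$. Since the $C_a$ cover $\Delta(S)$, we have $\min_a\delta_a(z)=0$ for every $z$.

Each $\delta_a$ is sublinear. It is lower semicontinuous because $\operatorname{cone}D$ is closed. Hence $\delta_a(z)=\sup_{f\in F_a}\langle f,z\rangle$, where
$$F_a=\{f\in\mathbb R^S:\langle f,z\rangle\le\delta_a(z)\text{ for all }z\ge0\}.$$
The set $F_a$ is convex, and its members satisfy $f\le1$.

Fix $\ell\ge2$. Let $V$ be the set of mixed actions whose coordinates are positive multiples of $1/(m\ell)$. Then
$$|V|=\binom{m\ell-1}{m-1}=\frac1\ell\binom{m\ell}m\le\frac{(\mathrm e\ell)^m}\ell.$$
For every $x\in\Delta(A)$, some $v\in V$ satisfies $v\ge(1-1/\ell)x$. Indeed, the integers $\lfloor m(\ell-1)x_a\rfloor+1$ sum to at most $m\ell$, and can be increased to sum to exactly $m\ell$.

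**Lemma 8.** Let $\theta\ge0$. Suppose the distributions $y_{v,a}\in\Delta(S)$ satisfy
$$\min_a\delta_a\Big(\sum_v\lambda_vy_{v,a}\Big)\le\theta\qquad\text{for all }\lambda\in\Delta(V). \tag{10}$$
Put $M_v=\sum_av_a\,e_a\otimes y_{v,a}$. Then some $\lambda\in\Delta(V)$ has $\delta(\sum_v\lambda_vM_v)\le\theta+1/\ell$.

*Proof.* Fix $f=(f_a)\in\prod_aF_a$, and put $G(a,v)=\langle f_a,y_{v,a}\rangle\le1$. By (10) and the minimax theorem, some $x\in\Delta(A)$ satisfies $\sum_ax_aG(a,v)\le\theta$ for all $v$. Choose $v\ge(1-1/\ell)x$. Then
$$\langle f,M_v\rangle=\sum_av_aG(a,v)\le\theta+1/\ell.$$
Thus $\sup_f\min_\lambda\langle f,\sum_v\lambda_vM_v\rangle\le\theta+1/\ell$. The function is bilinear, both domains are convex, and $\Delta(V)$ is compact. So the supremum and minimum can be exchanged. ∎

### The ledger rule

The rule is related in spirit to the one-dimensional predictor of [15]. For each $v\in V$, keep a record $M_v\in\Delta(A\times S)$ and a balance $\kappa_v\in[0,1]$. All balances start at zero. Repeat the following steps.

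1. If all balances are positive, choose $\lambda\in\Delta(V)$ minimizing $\delta(\sum_v\lambda_vM_v)$. Replace $\kappa$ by $\kappa-\tau\lambda$, with $\tau$ maximal subject to nonnegativity. Call the array $\tau\sum_v\lambda_vM_v$ *settled*.
2. Choose $v$ with $\kappa_v=0$, and play the mixed action $v$ for one block.
3. Store the block's record, specified below, as $M_v$. Set $\kappa_v=1$.

After $J$ blocks, the sum of all records created equals the sum of the settled arrays plus $\sum_v\kappa_vM_v$. Suppose (10) holds at every settlement. Lemma 8 and subadditivity give, for $J\ge(\mathrm e\ell)^m$,
$$\delta(\text{sum of records})\le(\theta+1/\ell)J+|V|\le(\theta+2/\ell)J. \tag{11}$$

### Part (a)

Use blocks of one round, with record $v\otimes e_{s_t}$. Then $y_{v,a}$ does not depend on $a$, so (10) holds with $\theta=0$. The expected sum of the records is $T\,\mathbb E\xi^T$. Convexity of $\delta$ and (11) finish the proof. ∎

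### Part (b)

Set
$$\ell=\lceil6/\varepsilon\rceil,\quad J=\lceil(\mathrm e\ell)^m\rceil,\quad B=\lfloor T/J\rfloor,\quad k=2m^2\ell^3,\quad\eta=\frac1{4m^2\ell^2}.$$
Let $\mathcal B_a=\{X\in S^k:\delta_a(\hat X)>1/\ell\}$. Take $\mathcal G$ from Lemma 4 for those $\mathcal B_a$ that are nonempty.

**Claim.** If $y,y_a\in\Delta(S)$ and $\|y_a-y\|_{\mathcal G}\le1/(2m\ell)$ for all $a$, then $\min_a\delta_a(y_a)\le2/\ell$.

*Proof.* Suppose not. For each $a$ and $X\sim y_a^{\otimes k}$, Jensen's inequality gives $\mathbb E\delta_a(\hat X)>2/\ell$. Since $\delta_a(\hat X)\le1$, it follows that $y_a^{\otimes k}(\mathcal B_a)>1/\ell$. Lemma 4 now gives
$$\phi_{\mathcal B_a}(y)\le\sqrt{\frac{\ln\ell}{2k}}+\frac1{2m\ell}\le\frac1{m\ell}.$$
So some $X\in S^k$ satisfies $\sum_a\operatorname{ham}(X,\mathcal B_a)\le k/\ell$.

Choose points $X^a\in\mathcal B_a$ nearest to $X$. Let $z=k^{-1}\sum_je_{X_j}$, where the sum is over the positions at which every $X^a$ agrees with $X$. Then $|z|\ge1-1/\ell$, and $z\le\hat X^a$ for every $a$. Some $a$ has $\delta_a(z)=0$. For that action $\delta_a(\hat X^a)\le1/\ell$, contradicting $X^a\in\mathcal B_a$. ∎

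Run the ledger rule for $J$ blocks of length $B$. For a block played with $v$ and having empirical distribution $P$, use the record
$$M_v=\sum_av_a\,e_a\otimes y_{v,a},\qquad y_{v,a}=P_a/|P_a|,$$
with $y_{v,a}$ arbitrary if $P_a=0$.

By Lemma 5, all blocks are good except with probability at most
$$2Jm^2d^k\exp\big(-B/(8m^4\ell^4)\big).$$
This is at most $\alpha$ once $B\ge c_2m^6\ell^7\ln(d/\alpha)$. The assumption on $T$ ensures this for large enough $c$.

Suppose all blocks are good. Let $y_v$ be the empirical distribution of states in the block currently stored at $v$. Since $v_a\ge1/(m\ell)>\eta$, Lemma 5 gives
$$\|y_{v,a}-y_v\|_{\mathcal G}\le2\eta m\ell=\frac1{2m\ell}.$$
This inequality survives averaging over $v$. By the Claim, (10) holds with $\theta=2/\ell$. By (11), the sum of the records has $\delta\le4J/\ell$.

In each block, $|P_a|\ge v_a-\eta\ge(1-1/\ell)v_a$, so $P\ge(1-1/\ell)M_v$. Hence the sum of the blocks' empirical distributions has $\delta\le5J/\ell$. Fewer than $J\le T/\ell$ rounds remain, and they can be played arbitrarily. Therefore $\delta(\xi^T)\le6/\ell\le\varepsilon$. ∎
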